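\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\def\e{\varepsilon}
\def\om{\omega}
\def\t{\tau}
\def\sm{\setminus}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\cF{{\mathcal F}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\bfrac}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The threshold for loose Hamilton cycles and perfect matchings in random hypergraphs of every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a loose Hamilton cycle, or a perfect matching, first appears in the random $r$-uniform hypergraph process, for an arbitrary function $r=r(n)\geq 3$. W.h.p.\ the cycle appears exactly when the last isolated vertex disappears, for all $r$ up to about $\log\log n+\log\log\log n$. Beyond this point the hitting time theorem is false, and the threshold is given by the first moment. For perfect matchings the change occurs at $\log\log n+1$. Both problems have a second transition at $r\sim\frac12\log n$, above which we find the limiting distribution. The method also gives a short proof of the known hitting time theorems for fixed $r$.
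\end{abstract}

\section{Introduction}\label{intro}
The random graph process becomes Hamiltonian w.h.p.\ as soon as its minimum degree reaches two, see \cite{AKS}, \cite{Boll} and \cite{KS}. Vertices of low degree are now known to be the only obstacle to several spanning structures in random hypergraphs too, provided that the size of the edges is fixed. We let the size of the edges depend on $n$. We find how far this principle extends, and what replaces it when it fails.

Let $N=\binom nr$. Order the $r$-subsets of $[n]$ uniformly at random, and let $H_{n,m}$ be the hypergraph formed by the first $m$ of them. In $H_{n,p}$, each $r$-set is an edge independently with probability $p$. A {\em perfect matching} is a set of edges that partition $[n]$. A {\em loose Hamilton cycle} is a cyclic sequence of edges covering $[n]$ in which consecutive edges share one vertex, these shared vertices are distinct, and all other pairs of edges are disjoint. Throughout, $F$ denotes one of these two structures and $k$ is its number of edges. Thus $n=hk$, where
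\[
h=r,\ k\geq2\quad\text{for matchings},\qquad\qquad h=r-1,\ k\geq 3\quad\text{for cycles}.
\]
Let $\t_F$ be the least $m$ for which $H_{n,m}$ contains a copy of $F$, and let $\t_I$ be the least $m$ for which $H_{n,m}$ has no isolated vertex. Clearly $\t_F\geq\t_I$.

Suppose for the moment that $r$ is fixed. Finding $\t_F$ for matchings is Shamir's problem. Johansson, Kahn and Vu \cite{JKV} found its order of magnitude, and Kahn \cite{K1}, \cite{K2} proved that $\t_F=\t_I$ w.h.p. For cycles, the order of magnitude comes from \cite{F}, \cite{DF}, \cite{DFLS}, \cite{Fe} and \cite{FKNP}. Frieze and P\'erez-Gim\'enez \cite{FP} proved that $\t_F\sim\frac{n\log n}{r}$ and raised the hitting time version in their final remarks. This was recently settled by Le\'on and Liu \cite{LL}, who write out the case $r=3$ and supply an extension to every fixed $r$. We know of no comparable result for unbounded $r$.

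The number of copies of $F$ on $[n]$ is
\[
\Phi=\frac{n!}{k!\,r!^k}\quad\text{for matchings},\qquad\qquad\Phi=\frac{n!}{2k\,(r-2)!^k}\quad\text{for cycles}.
\]
Let
\[
m_I=\frac{n\log n}{r},\qquad p_E=\Phi^{-1/k},\qquad m_E=Np_E.
\]
So $p_E$ is the density at which the expected number of copies is one. If $r=o(\sqrt n)$ then Stirling's formula gives
\begin{equation}\label{mE}
m_E\sim\frac{nD_E}{r},\qquad\text{where }D_E=\begin{cases}e^{r-1}&\text{for matchings},\\ e^{r-1}/(r-1)&\text{for cycles}.\end{cases}
\end{equation}
We use the same formula to define $D_E$ for all $r$. Our main result is the following.

\begin{theorem}\label{th1}
Let $r=r(n)\geq3$ be arbitrary and let $\e>0$ be constant.
\begin{enumerate}[(a)]
\item If $k\to\infty$ then w.h.p.\ $\t_F=(1+o(1))\max\set{m_I,m_E}$.
\item If $D_E\leq(1-\e)\log n$ then w.h.p.\ $\t_F=\t_I$. If $D_E\geq(1+\e)\log n$ then w.h.p.\ $\t_F>\t_I$.
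\end{enumerate}
\end{theorem}

So the hitting time theorem breaks down at $r=\log\log n+1+o(1)$ for matchings, and at $r=\log\log n+\log\log\log n+1+o(1)$ for cycles. Past the second of these values, and while $r=o(\sqrt n)$, the threshold for a loose Hamilton cycle is {\em smaller} than that for a perfect matching, by a factor of about $r-1$. (A barrier at degree about $D_E$ was known for random regular hypergraphs with fixed parameters, see Cooper, Frieze, Molloy and Reed \cite{CFMR}, Moore \cite{Mo}, and Altman, Greenhill, Isaev and Ramadurai \cite{AGIR}.)

For larger $r$ we can say more. Write $(a)_b=a(a-1)\cdots(a-b+1)$, and let $\lambda(m)=\Phi\,(m)_k/(N)_k$ be the expected number of copies of $F$ in $H_{n,m}$.

\begin{theorem}\label{th2}
Let $\e>0$ be constant.
\begin{enumerate}[(a)]
\item If $r\geq(\frac12+\e)\log n$ then $\Pr(\lambda(\t_F)>x)\to e^{-x}$ for every constant $x>0$.
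\item If $3\leq r\leq(\frac12-\e)\log n$ then $\lambda(\t_F)\to\infty$ in probability.
\end{enumerate}
\end{theorem}

Part (a) includes bounded $k$. For constant $k$ it says that $\Pr(\t_F>ym_E)\to e^{-y^k}$, so the condition $k\to\infty$ in Theorem \ref{th1}(a) is necessary. (For fixed $r$ and cycles whose consecutive edges share at least two vertices, the first moment gives the threshold by Narayanan and Schacht \cite{NS}, and the limit laws are due to Chin \cite{Ch}.)

The proofs in \cite{K1}, \cite{K2}, \cite{FP} and \cite{LL} rest on an entropy inequality from \cite{K1}. When degrees are about $D$, its error term involves a quantity of size at least about $D^{-1/(r-1)}$. This is not small at the degrees $D=e^{O(r)}$ that matter here, and we argue differently. We need two known results. The first is due to Frankston, Kahn, Narayanan and Park \cite{FKNP}. A random set $R$ is {\em $q$-spread} if $\Pr(J\subseteq R)\leq q^{|J|}$ for every set $J$.

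\begin{theorem}\label{FKNP}
There is an absolute constant $C$ with the following property. Let $R$ be a $q$-spread random subset of a finite set $X$, with $|R|\leq\ell$ always, where $\ell\geq2$. Keep each element of $X$ independently with probability $p\geq Cq\log\ell$. Then with probability at least $1/2$, the elements kept contain a set in the support of $R$.
\end{theorem}

The second is Talagrand's inequality, in the form of Theorem 7.7.1 of \cite{AS}.

\begin{theorem}\label{Tal}
Let $Y$ be a function of finitely many independent random variables, which changes by at most one when one variable is changed. Suppose that whenever $Y\geq y$, some $y$ of the variables certify this. Then $\Pr(Y\leq y-z)\,\Pr(Y\geq y)\leq e^{-z^2/4y}$ for all positive integers $y,z$.
\end{theorem}

\section{Proof of Theorem \ref{th1}}\label{red}
Most of the work is in the following theorem, which is proved in Sections \ref{few} and \ref{main}.

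\begin{theorem}\label{th5}
Let $3\leq r\leq\log n$ and let $0<\e<1/10$ be constant. Then w.h.p.\ $\t_I\sim m_I$ and
\[
\t_F\leq\max\set{\t_I,\ (1+3\e)m_E+4\e m_I}.
\]
\end{theorem}

Here is the plan. We first show that a copy of $F$ can be found with only a few edges missing, and that the vertices of the missing edges can be prescribed almost freely. So the family of possible leftovers has almost full entropy. We then remove the few vertices on which this family is concentrated, by covering each with an edge of its own. The entropy bound shows that almost any edge will do. The family that remains is spread, and Theorem \ref{FKNP} completes one of its members with only $o(m_I)$ further edges.

We begin with some counting. For $0\leq s<k$ let $t=k-s$ and $\psi(s)=t\log(k/t)$, and let $\psi(k)=0$. Then
\begin{equation}\label{psi}
\tfrac12\min\set{s,t}\leq\frac{st}{k}\leq\psi(s)\leq s,\qquad\text{and}\qquad\binom ks\leq e^{O(\psi(s)\log r)}\ \text{ if }s\geq\frac kr.
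\end{equation}
For the last bound, use $\binom ks\leq(ek/t)^t$ if $k/2\leq s<k$, and $\binom ks\leq(er)^s$ if $s<k/2$.

\begin{lemma}\label{count}
Let $M$ be a uniformly random copy of $F$ and let $J$ be a set of $s$ edges, $1\leq s\leq k$. Then, with absolute implied constants,
\begin{align}
\Pr(J\subseteq M)&\leq p_E^s\,e^{-(r-O(\log r))\psi(s)},\label{large}\\
\Pr(J\subseteq M)&\leq(k/N)^s\,e^{O(rs^2/k)}\qquad\text{if }s\leq k/2.\label{small}
\end{align}
\end{lemma}
\begin{proof}
The case $s=k$ is trivial, so let $t=k-s\geq1$. We can assume that $J$ lies in some copy of $F$. For integers $1\leq a<b$, Stirling's formula gives $\log a!-\frac ab\log b!=-a\log\frac ba+O(1+\log\frac ba\cdot\log a)$. Since $\psi(s)\geq1/2$ and $ht\leq h^t$, it follows that
\begin{equation}\label{stir}
\frac{(ht)!}{n!^{t/k}}=e^{-(r-O(\log r))\psi(s)},\qquad\frac{k!^{t/k}}{t!}=e^{O(\psi(s))}.
\end{equation}
If $s\leq k/2$ then we also have $(n)_{hs}\geq n^{hs}(1-s/k)^{hs}\geq n^{hs}e^{-2rs^2/k}$.

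For matchings,
\[
\Pr(J\subseteq M)=\frac{(k)_s\,r!^s}{(n)_{rs}}=p_E^s\cdot\frac{(rt)!}{n!^{t/k}}\cdot\frac{k!^{t/k}}{t!},
\]
and both bounds follow.

For cycles, give $M$ a random direction. Each edge then has an {\em entry} and an {\em exit}, the vertices that it shares with the previous and the next edge. Fix $c$ vertex-disjoint directed loose paths, with specified first and last vertices and $s$ edges in all. To extend them to a directed Hamilton cycle we order them cyclically, distribute the $t$ new edges among the $c$ gaps, and place the other $ht-c$ vertices. There are $(c-1)!\binom{t-1}{c-1}(ht-c)!/(r-2)!^t$ ways to do this. So $M$ contains these directed paths with probability
\begin{equation}\label{pi}
\pi(s,c)=\frac kt\cdot\frac{(r-2)!^s\,(ht)!}{n!}\cdot\frac{(t)_c}{(ht)_c}.
\end{equation}
The last factor is at most $h^{-c}$. Now $J$ consists of $c\leq\min\set{s,t}$ paths. The first and last vertices can be chosen in $rh$ ways for a one-edge path and in $2h^2$ ways for a longer one. As $2h\leq r^2$, we get
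\[
\Pr(J\subseteq M)\leq\frac kt\cdot\min\set{r^s,(2r)^t}\cdot\frac{(r-2)!^s\,(ht)!}{n!}.
\]
Then \eqref{large} follows from \eqref{psi}, \eqref{stir} and $p_E\geq(r-2)!/n!^{1/k}$. For \eqref{small}, use
\begin{equation}\label{N}
r\,(r-2)!=(n)_h\,(k-1)/N\leq n^hk/N.
\end{equation}
\end{proof}

Every edge lies in $M$ with probability $k/N$. So \eqref{large} with $s=1$ gives $m_E/k\geq e^{(r-O(\log r))(1-1/k)}$. Treating $k\geq\sqrt n$ and $k<\sqrt n$ separately, we find that
\begin{equation}\label{Dbig}
m_E/k\geq\max\set{n^{(1+\e)/2},\,e^{r/3}}\qquad\text{if }r\geq(\tfrac12+\e)\log n.
\end{equation}
We also note that
\begin{equation}\label{lam}
\bfrac{m-k}{m_E}^k\leq\lambda(m)\leq\bfrac{m}{m_E}^k\qquad\text{for }m\geq k.
\end{equation}

We can now deduce Theorem \ref{th1} from Theorems \ref{th2} and \ref{th5}. By passing to subsequences, we can assume that $r\leq\log n$ for all $n$ or that $r>\log n$ for all $n$.

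Suppose that $r\leq\log n$. By \eqref{lam}, w.h.p.\ $\t_F\geq(1-o(1))m_E$. Together with $\t_F\geq\t_I$ and Theorem \ref{th5}, this gives (a). The second half of (b) then follows from \eqref{mE}. For the first half, apply Theorem \ref{th5} with $\e/10$ in place of $\e$. The second term in the maximum is at most $(1-\e/4)m_I$, which is w.h.p.\ less than $\t_I$.

Suppose that $r>\log n$. Then $m_E/k\to\infty$ and $m_E/m_I\to\infty$ by \eqref{Dbig}. So (a) follows from Theorem \ref{th2}(a) and \eqref{lam}. For (b), we have $\Pr(\t_I>m)\leq ne^{-rm/n}$. Hence w.h.p.\ $\t_I\leq\lceil2m_I\rceil$, while $\lambda(\lceil 2m_I\rceil)\to0$. \qed

\section{Copies with few missing edges}\label{few}
In this section and the next, $3\leq r\leq\log n$ and $0<\e<1/10$ is constant. Let
\[
\om=\max\set{e^{\sqrt r},\sqrt{\log n}},\qquad j_0=\lfloor k\om^{-0.2}\rfloor,\qquad j_1=\lfloor k\om^{-0.4}\rfloor.
\]
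Then $\om\to\infty$, $\om=n^{o(1)}$ and $r\leq\log^2\om$. In particular, any fixed power of $r$ is $\om^{o(1)}$.

In the cycle case we now regard copies of $F$ as directed, and a {\em marked edge} is an edge with a specified entry and exit. In the matching case a marked edge is just an edge. A copy passes {\em through} a set $Q$ of marked edges if it contains them, with the specified entries and exits.

\begin{lemma}\label{almost}
Let $pN\geq\max\set{(1+\e)m_E,\om k}$, and let $Q$ be a set of $b$ pairwise disjoint marked edges, $1\leq b\leq2j_0$. With probability $1-o(1)$, uniformly in $Q$, there is a copy $M$ through $Q$ such that fewer than $j_1$ edges of $M\sm Q$ are missing from $H_{n,p}$.
\end{lemma}
\begin{proof}
Let $M$ be a uniformly random copy through $Q$. Let $q_s$ be the maximum of $\Pr(J\subseteq M)$ over sets $J$ of $s$ edges outside $Q$. We claim that
\begin{align}
q_s&\leq\brac{r^{O(1)}k/N}^s&&\text{if }s\leq k/r,\label{q1}\\
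q_s&\leq p_E^s\,e^{O(rb)-(r-O(\log r))\psi(s+b)}&&\text{if }s\leq k-b.\label{q2}
\end{align}

We start with \eqref{q1}. Since $b\leq k/r$, we have $n-h(b+s)\geq(1-2/r)n$, and so $(n-hb)_{hs}\geq n^{hs}/27^s$. For matchings, $q_s=(k-b)_s\,r!^s/(n-rb)_{rs}$ and we are done. For cycles, the edges of $J$ can be marked in at most $r^{2s}$ ways, and $J\cup Q$ consists of $c\geq b-s$ paths. So $q_s\leq r^{2s}\max_{c\geq b-s}\pi(s+b,c)/\pi(b,b)$. The last factor in \eqref{pi} is $\prod_{i<c}\frac{t-i}{ht-i}$. Each term of this product is at most one and is nondecreasing in $t$. When $t=k-b$ and $i<b$, it is at least $1/(2h)$. Hence
\[
\frac{\pi(s+b,c)}{\pi(b,b)}\leq\frac{k-b}{k-b-s}\cdot\frac{(r-2)!^s}{(n-hb)_{hs}}\cdot(2h)^s,
\]
and \eqref{q1} follows from \eqref{N}.

For \eqref{q2}, note that $p_E\leq k\,r!\,(e/n)^r$ for matchings and $p_E\leq2(r-2)!\,(e/n)^h$ for cycles. An unconditioned random copy passes through $Q$ with probability at least $(k\,r!/(2n^r))^b$ in the first case, and $\pi(b,b)\geq((r-2)!/(2hn^h))^b$ in the second. Both are at least $p_E^be^{-O(rb)}$. Now apply \eqref{large} to $J\cup Q$.

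Let $X$ count the copies through $Q$ whose other edges all lie in $H_{n,p}$. If $M'$ is an independent copy of $M$, then
\[
\frac{\E X^2}{(\E X)^2}=\E\,p^{-|(M\cap M')\sm Q|}\leq\sum_{s=0}^{k-b}\binom{k-b}{s}q_sp^{-s}.
\]
By \eqref{q1}, the terms with $s\leq k/r$ sum to at most $(1+r^{O(1)}/\om)^k$. For $s>k/r$ we use $\binom{k-b}{s}\leq\binom{k}{s+b}$, \eqref{psi} and \eqref{q2}. The term is then at most
\[
(p_E/p)^s\,e^{O(rb)-(r-C_0\log r)\psi(s+b)}
\]
for an absolute constant $C_0$. Here $rb=o(s)$ and $p_E/p\leq1/(1+\e)$, so the term is at most one if $r\geq C_0\log r$. Otherwise $r$ is bounded. Then $p_E/p=O(1/\om)$ and $\psi(s+b)\leq2s$, and again the term is at most one. The second moment method therefore gives
\[
\Pr(X>0)\geq\exp\set{-k\om^{-0.9}}.
\]

We boost this by concentration, a device that goes back to Frieze \cite{F90}. Let $Y$ be the maximum, over copies $M$ through $Q$, of the number of edges of $M\sm Q$ in $H_{n,p}$. Theorem \ref{Tal} with $y=k-b$ and $z=j_1$ gives
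\[
\Pr(Y\leq k-b-j_1)\leq\exp\set{k\om^{-0.9}-j_1^2/(4k)}=o(1).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th5}}\label{main}
Let independent uniform elements of $[n]^r$, which we call {\em tuples}, arrive as a Poisson process of rate one. A tuple is {\em proper} if its entries are distinct. Let $G(T)$ be the hypergraph whose edges are the underlying sets of the proper tuples that arrive by time $T$. Observed when it changes, $G(T)$ is the process $(H_{n,m})$. The edges that arrive in an interval of length $T$ form a copy of $H_{n,p}$ with $p=1-e^{-Tr!/n^r}$, and $pN\sim T$ if $T=o(N)$. In particular, w.h.p.\ $G(T)$ has $(1+o(1))T$ edges if $T\to\infty$ and $T=O(m_E+m_I)$.

Let $T_I$ be the time at which the last isolated vertex disappears. A vertex receives proper tuples at rate $\sim r/n$, and a pair of vertices at rate $O(r^2/n^2)$. The first and second moments of the number of isolated vertices then show that w.h.p.\ $T_I\sim m_I$, and hence $\t_I\sim m_I$.

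We use three consecutive {\em rounds}, starting at time $0$, of lengths
\[
\e m_I,\qquad(1+2\e)m_E+\e m_I,\qquad\e m_I.
\]
It suffices to show that w.h.p.\ the edges of these rounds, together with those of $G(T_I)$, contain a copy of $F$.

\subsection{Bad vertices}
Let $\deg(v)$ be the number of occurrences of $v$ in the tuples of round 1, and let $d=4\lfloor\e\log n/10\rfloor$. Call $v$ {\em bad} if $\deg(v)<d$, and let $B$ be the set of bad vertices. The number of round 1 tuples containing $v$ is Poisson with mean $\sim\e\log n$. The Chernoff bound gives $\Pr(v\in B)\leq n^{-0.18\e+o(1)}$, and so w.h.p.
\begin{equation}\label{B}
|B|\leq n^{1-\e/6}.
\end{equation}
As in \cite{K1} and \cite{LL}, we cover the vertices of low degree in advance.

\begin{lemma}\label{cover}
W.h.p.\ $G(T_I)$ contains a matching that covers $B$ and has exactly one bad vertex in each edge.
\end{lemma}
\begin{proof}
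Let $T^-=(1-\e/8)m_I$. W.h.p.\ \eqref{B} holds, $T^-\leq T_I\leq2m_I$, and each vertex lies in at most $10\log n$ tuples by time $2m_I$.

Fix $v$. Let $B_v$ be the set of $w\neq v$ that occur fewer than $d$ times in the round 1 tuples avoiding $v$. Thus $B\sm\set v\subseteq B_v$. Let $W_v$ consist of $B_v$ and the vertices of all tuples that arrive by time $2m_I$, avoid $v$ and meet $B_v$. The events above imply that $|W_v|\leq n^{1-\e/6}\log^3n$ for all $v$. Say that a tuple containing $v$ is {\em spoiled for $v$} if it is not proper or it meets $W_v$.

Condition on the tuples avoiding $v$. They determine $W_v$, and we assume that it satisfies the bound just given. The tuples containing $v$ are then spoiled independently, each with probability at most $\eta=n^{-\e/7}$. The number $s$ of them that arrive by time $T^-$ is Poisson with mean $\mu\sim(1-\e/8)\log n$. If $T_I\geq T^-$ and all those that arrive by time $T_I$ are spoiled, then the first $\max\set{s,1}$ are spoiled. This has probability at most
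\[
\E\,\eta^{\max\set{s,1}}=e^{-\mu}(\eta+e^{\eta\mu}-1)=n^{-1+\e/8-\e/7+o(1)}=o(1/n).
\]
So w.h.p.\ every $v$ lies in a tuple $e_v$ that is not spoiled for $v$ and arrives by time $T_I$. If $v\in B$ then $v$ is the only bad vertex of $e_v$. If $v,w\in B$ are distinct then $e_w$ avoids $v$ and meets $B_v$. So $e_w\subseteq W_v$, and $e_w$ is disjoint from $e_v$.
\end{proof}

We now describe how the process is revealed. First reveal the total number $L=\sum_v\deg(v)$ of entries in round 1, and then the degrees. W.h.p.\ $L\sim\e n\log n$, and so $L\geq dn$. Let $\sigma=n\sum_v(\deg(v)/L)^2$. Then $\sigma\geq1$ and $\E(\sigma-1\mid L)=(n-1)/L$. By the Markov inequality, w.h.p.\ $\sigma\leq1+\sqrt{\log\om}/d$. As $r=O(d)$, this gives
\begin{equation}\label{sigma}
\sigma^r=\om^{o(1)}.
\end{equation}
From now on we assume that $L\geq dn$ and that \eqref{B} and \eqref{sigma} hold.

Give each vertex $v$ a set of $\deg(v)$ {\em points}. The tuples of round 1 correspond to a uniformly random partition of the $L$ points into groups of size $r$. To {\em expose} a point is to reveal its $r-1$ {\em partners}, in random order, after which the whole group counts as exposed. Given the past, the partners are drawn uniformly without replacement from the other unexposed points.

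Expose all points of bad vertices, together with the arrival times of their tuples. Reveal also all later tuples that meet $B$. Among the matchings that cover $B$ with exactly one bad vertex per edge, let $M_0$ be one whose last edge arrives earliest. This choice depends only on what has been revealed, and by Lemma \ref{cover}, w.h.p.\ $M_0\subseteq G(T_I)$. In the cycle case, mark each edge of $M_0$ so that its bad vertex is neither its entry nor its exit.

The tuples of rounds 2 and 3 that avoid $B$ are still Poisson, and are independent of round 1 given $B$. Let $H_2$ be the hypergraph formed by those of round 2. It is distributed as $H_{n,p}$ restricted to $[n]\sm B$, and by \eqref{mE} this $p$ satisfies the hypothesis of Lemma \ref{almost}.

\subsection{A large family of leftovers}
We record what is left over by a partial copy of $F$ in an array with $r$ columns. Let $G$ be a hypergraph on $[n]$, and let $x$ be an array of vertices with $\ell$ rows and $r$ columns. We say that $x$ is {\em admissible for $G$} if the following holds.
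\begin{itemize}
\item {\em Matchings.} The entries of $x$ are distinct, and $G$ has a matching covering exactly the vertices that are not in $x$.
\item {\em Cycles.} $G$ has $\ell$ vertex-disjoint directed loose paths such that column $1$ lists their last vertices, column $r$ lists their first vertices, and the other columns list the vertices not on the paths, once each. A path may be a single vertex, which is then both first and last.
\end{itemize}
In an admissible array, the entries of each column are distinct, and each vertex occurs at most twice. Admissibility is preserved when the columns are permuted internally, independently of each other.

Suppose that we choose one entry from each column of an admissible array. In the cycle case, suppose also that those from columns $1$ and $r$ lie on different paths. Then the chosen entries form an $r$-set $e$, and deleting them leaves an array that is admissible for $G+e$. In the cycle case, $e$ joins the two paths.

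If $\cF$ is a nonempty family of assignments of vertices to $f$ positions, its {\em deficiency} is
\[
K(\cF)=f\log n-\log|\cF|\geq0.
\]
Let $j=j_0+j_1$. Let $\cF_0$ be the family of arrays with $j$ rows that are admissible for $M_0\cup H_2$ and have no bad entry.

\begin{lemma}\label{start}
W.h.p.\ $\cF_0$ is nonempty and $K_0:=K(\cF_0)\leq k\om^{-0.4+o(1)}$.
\end{lemma}
\begin{proof}
Consider the arrays $x$ with $j_0$ rows and distinct entries, none of them covered by $M_0$. There are at least $((1-3\om^{-0.2})n)^{rj_0}$ of these. Regard each row as a marked edge, with its entry in column $1$ and its exit in column $r$. Let $Q$ consist of these rows and $M_0$. In a copy through $Q$, all edges outside $Q$ avoid $B$. So by Lemma \ref{almost} and the Markov inequality, w.h.p.\ for at least half of the arrays $x$ there is a copy $M$ through $Q$ with fewer than $j_1$ edges of $M\sm Q$ outside $H_2$.

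For such an $x$, delete from $M$ the rows of $x$ and $j_1$ edges of $M\sm Q$, including all those outside $H_2$. Listing the deleted edges as rows gives a member of $\cF_0$ that extends $x$. Its orbit under permutations within columns has size $j!^r$, and any one orbit arises from at most $((j)_{j_0})^r$ arrays $x$. Hence
\[
|\cF_0|\geq\tfrac12\brac{(1-3\om^{-0.2})n}^{rj_0}\,j_1!^{\,r}.
\]
So $K_0\leq\log2+O(rj_0\om^{-0.2})+rj_1\log(en/j_1)\leq k\om^{-0.4+o(1)}$.
\end{proof}

\subsection{Making the family spread}
We now use the unexposed part of round 1. We maintain a hypergraph $G$, an array shape, and a nonempty family $\cF$. Some positions of the shape hold fixed vertices and are called {\em pending}. The others are {\em free}, and $\cF$ is a family of assignments to the free positions. It is invariant under permutations of the free positions within each column. Each member of $\cF$, together with the pending vertices, forms an array that is admissible for $G$ and has no bad entry.

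Initially $G=M_0\cup H_2$, $\cF=\cF_0$ and all positions are free. Below, $x$ denotes a uniformly random member of the current family $\cF$. There are two kinds of step.

\paragraph{Step A.} This is used when no position is pending. Look for a nonempty set $I$ of positions and $y\in[n]^I$ such that
\[
\Pr(x_I=y)>\brac{e^{1/r}/n}^{|I|}.
\]
If there is none, stop. Otherwise make the positions in $I$ pending, with values $y$, and replace $\cF$ by the restrictions to the other positions of its members with $x_I=y$. The deficiency drops by at least $|I|/r$. (This way of splitting off the concentrated part of a family is borrowed from G\"o\"os, Lovett, Meka, Watson and Zuckerman \cite{GLMWZ}; see also Alweiss, Lovett, Wu and Zhang \cite{ALWZ}.)

\paragraph{Step B.} This is used when some position is pending. Choose one, and let $v$ be its vertex. Let $U$ consist of the first free position of each of the other $r-1$ columns. For $y\in[n]^{r-1}$, let $\cF_y$ be the set of members of $\cF$ with $x_U=y$ such that $v$ and $y$ form an $r$-set $e$, and deleting these $r$ positions leaves an array admissible for $G+e$. Call $y$ {\em useful} if
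\[
|\cF_y|\geq e^{-1/(2r)}\,n^{-(r-1)}\,|\cF|.
\]
Expose unexposed points of $v$ one at a time, until the vertices of the partners form a useful $y$. The step fails if this does not happen within $d/4$ trials, or if $v$ runs out of points. Otherwise add $e$ to $G$, delete the $r$ positions, and replace $\cF$ by the restriction of $\cF_y$ to the remaining free positions. Note that $e$ is an edge of round 1. The deficiency rises by at most $1/(2r)$.

\medskip
Both steps preserve the properties required of $\cF$. If there are currently $u$ pending positions, and Step B has been completed $w$ times, then
\begin{equation}\label{pot}
K(\cF)+\frac ur+\frac{w}{2r}\leq K_0,
\end{equation}
because neither step increases the left hand side. Thus $K(\cF)\leq K_0$ and $u+w\leq2rK_0=o(j)$ throughout. In particular the procedure terminates, and every column always has at least $j/2$ free positions.

\begin{lemma}\label{useful}
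At each Step B, the proportion of $y\in[n]^{r-1}$ that are not useful is at most $\theta$, where $\theta=\om^{-0.1+o(1)}$.
\end{lemma}
\begin{proof}
By the invariance of $\cF$, there are at least $j/2$ disjoint sets of positions on which $x$ has the same distribution as $x_U$. By subadditivity, the entropy of $x_U$ is therefore at least $(r-1)\log n-2K_0/j$. Pinsker's inequality shows that $x_U$ is within total variation distance $\sqrt{K_0/j}$ of the uniform distribution on $[n]^{r-1}$.

Next, $x\in\cF_{x_U}$ with probability at least $1-2/j$. For matchings this always holds. For cycles, condition on the orbit of $x$ under permutations of the free positions within columns, and fix one system of paths for this orbit. Of the two chosen positions in columns $1$ and $r$, at least one is free. Given the other, its entry is uniform over at least $j/2$ values, and at most one of these puts the two entries on the same path.

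Combining these two facts,
\[
\sum_y\max\set{n^{-(r-1)}-\frac{|\cF_y|}{|\cF|},\,0}\leq\sqrt{\frac{K_0}{j}}+\frac2j.
\]
Each $y$ that is not useful contributes at least $n^{-(r-1)}/(3r)$ to this sum. So we can take $\theta=3r(\sqrt{K_0/j}+2/j)$, and the result follows from Lemma \ref{start}.
\end{proof}

\begin{lemma}\label{nofail}
W.h.p.\ no Step B fails.
\end{lemma}
\begin{proof}
Including the initial exposure of the bad vertices, the number of points ever exposed is at most $rd(|B|+2rK_0+1)\leq\om^{-0.2}L$.

We first show that no vertex runs out of points. Fix $v\notin B$ and fix $d$ of its points. Each time a partner is drawn, it is one of these with conditional probability at most $2d/L$. So the number of them drawn as partners is dominated by a binomial with mean at most $2d\om^{-0.2}$. It reaches $d/2$ with probability at most $(4e\om^{-0.2})^{d/2}=O(n^{-2})$. Also, $v$ is the subject of Step B at most twice, since it occurs at most twice in any member of $\cF_0$. This uses at most $d/2$ further points. So w.h.p.\ a point is always available, for every $v$.

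Now consider one trial. Given the past, the probability that it produces a particular $y$ is at most
\[
\prod_{i=1}^{r-1}\frac{\deg(y_i)}{(1-\om^{-0.2})L}\leq2\prod_{i=1}^{r-1}\frac{\deg(y_i)}{L}.
\]
By the Cauchy--Schwarz inequality, Lemma \ref{useful} and \eqref{sigma}, the probability that it produces a $y$ that is not useful is at most
\[
2\brac{\theta n^{r-1}}^{1/2}\bfrac{\sigma}{n}^{(r-1)/2}=2\sqrt{\theta\sigma^{r-1}}=o(1).
\]
Since $d=\Omega(\log n)$, all $d/4$ trials of a given step are unsuccessful with probability $O(n^{-2})$. There are fewer than $n$ steps.
\end{proof}

\subsection{Completing the copy}
When the procedure stops, no position is pending and the arrays have $\ell$ rows, where $j/2\leq\ell\leq j$. The hypergraph $G$ consists of $M_0$ and edges of rounds 1 and 2. A uniformly random $x\in\cF$ satisfies
\begin{equation}\label{dense}
\Pr(x_I=y)\leq\brac{e^{1/r}/n}^{|I|}\qquad\text{for all }I\text{ and }y.
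\end{equation}
We define a random set $R$ of $\ell$ edges that avoid $B$, such that $G\cup R$ contains a copy of $F$.

For matchings, $R$ is the set of rows of $x$. For cycles, fix one system of paths for each orbit of $\cF$. Each row of $x$ leads from the end of one path to the start of a path, and so $x$ defines a permutation of the $\ell$ paths. Given the orbit, this permutation is uniform. Let $\mathfrak C$ be the event that it is a single cycle, so that $\Pr(\mathfrak C)=1/\ell$. We let $R$ be the set of rows of $x$, conditioned on $\mathfrak C$.

Suppose that $I$ consists of $t$ whole rows. Given the orbit and $x_I$, the probability of $\mathfrak C$ is at most $1/\max\set{\ell-t,1}$. So conditioning on $\mathfrak C$ multiplies the left side of \eqref{dense} by at most $\ell/\max\set{\ell-t,1}\leq t+1\leq2^t$. A given set $J$ of $t$ edges can be written as $t$ rows in at most $(j\,r!)^t$ ways. Hence, for both structures,
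\[
\Pr(J\subseteq R)\leq\bfrac{2ej\,r!}{n^r}^{t}\leq\bfrac{2ej}{N}^{t}.
\]
Thus $R$ is $(2ej/N)$-spread.

The tuples of round 3 that avoid $B$ have not been examined. Divide this round into $\lfloor\om^{0.1}\rfloor$ intervals of equal length. On $[n]\sm B$, these give independent binomial hypergraphs whose edge probability $p$ satisfies $pN\sim\e m_I\om^{-0.1}$. As $j\sim k\om^{-0.2}$, we have $pN/(j\log n)\to\infty$. By Theorem \ref{FKNP}, each of them contains a set in the support of $R$ with probability at least $1/2$. So w.h.p.\ one of them does. This completes the proof of Theorem \ref{th5}. \qed

\section{Proof of Theorem \ref{th2}}\label{limit}
Let $X_m$ be the number of copies of $F$ in $H_{n,m}$. For a constant $x>0$, let $m(x)$ be the largest $m$ with $\lambda(m)\leq x$. Then $\lambda(\t_F)>x$ if and only if $X_{m(x)}=0$.

\subsection{Above $\frac12\log n$}
Let $r\geq(\frac12+\e)\log n$. By \eqref{Dbig} and \eqref{lam}, $m(x)=\Theta(m_E)$ and $k=o(m(x))$. Since $\lambda(m+1)/\lambda(m)=(m+1)/(m+1-k)$, it follows that $\lambda(m(x))\to x$.

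\begin{lemma}\label{second}
Let $\Lambda>2$ be constant and let $m=m(\Lambda)$. Then $\E X_m(X_m-1)\leq\Lambda^2+o(1)$, and w.h.p.\ no two distinct copies of $F$ in $H_{n,m}$ share more than $s_0=\sqrt k/r$ edges.
\end{lemma}
\begin{proof}
Let $\lambda(m)^2u_s$ be the expected number of ordered pairs of copies in $H_{n,m}$ with exactly $s$ common edges, $0\leq s<k$. It suffices to show that $\sum_{s\leq s_0}u_s\leq1+o(1)$ and $\sum_{s>s_0}u_s=o(1)$.

Let $q_s$ now be the maximum of $\Pr(J\subseteq M)$ over sets $J$ of $s$ edges, for a uniformly random copy $M$. We have $k^2=o(N)$ and
\[
\frac{(m)_{2k-s}}{(m)_k^2}=\frac{1}{(m)_s}\cdot\frac{(m-k)_{k-s}}{(m-s)_{k-s}}\leq\frac{e^{-(k-s)^2/m}}{(m)_s}.
\]
Therefore
\begin{equation}\label{us}
u_s\leq\binom ksq_s\cdot\frac{(m)_{2k-s}}{(m)_k^2}\cdot\frac{(N)_k^2}{(N)_{2k-s}}\leq(1+o(1))\binom ks\frac{q_sN^s}{(m)_s}\,e^{-(k-s)^2/m}.
\end{equation}

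Let $\mu=k^2/m$. By \eqref{Dbig} we have $r\sqrt k=o(m/k)$, which says that $\mu=o(s_0)$. For $s\leq k/r$, \eqref{small} and \eqref{us} give
\[
u_s\leq(1+o(1))\,e^{-\mu}\frac{\mu^s}{s!}\exp\set{O\brac{\frac{rs^2}{k}+\frac{sk}{m}}}.
\]
For $s\leq s_0$ the last exponent is $o(1)$, so these terms sum to at most $1+o(1)$. For $s_0<s\leq k/r$ it is $O(s)$, so $u_s\leq(O(\mu/s_0))^s$, and these terms sum to $o(1)$.

Finally, let $k/r<s<k$. Since $\lambda(m)\geq2$ and $(N)_k\sim N^k$, we have $(m)_s\geq(m)_k^{s/k}\geq(Np_E)^s$. Then \eqref{psi}, \eqref{large} and \eqref{us} give
\[
u_s\leq2e^{-(r-O(\log r))\psi(s)}\leq2e^{-r\min\set{s,k-s}/4}.
\]
As $r\to\infty$, these terms also sum to $o(1)$.
\end{proof}

Fix $x>0$ and a large constant $\Lambda>x$. Let $m=m(x)$ and $m'=m(\Lambda)$. By Lemma \ref{second} and the Chebyshev inequality, with probability at least $1-\Lambda^{-1/3}-o(1)$ we have $|X_{m'}-\Lambda|\leq\Lambda^{2/3}$, and any two copies in $H_{n,m'}$ share at most $s_0=o(k)$ edges. Condition on such an $H_{n,m'}$. Then $H_{n,m}$ consists of a uniformly random set of $m$ of its edges.

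Any $\ell$ of the copies have $a=(1-o(1))\ell k$ edges between them, and they all lie in $H_{n,m}$ with probability $\prod_{i<a}\frac{m-i}{m'-i}$. As $a=o(m)$, each factor is $(m/m')^{1+o(1)}$. For $\ell=1$ the product is $\lambda(m)/\lambda(m')\to x/\Lambda$. So in general it tends to $(x/\Lambda)^\ell$. By inclusion--exclusion, the conditional probability that $X_m=0$ is $(1-x/\Lambda)^{X_{m'}}+o(1)$. Letting $n\to\infty$ and then $\Lambda\to\infty$, we get $\Pr(X_m=0)\to e^{-x}$. This proves (a).

\subsection{Below $\frac12\log n$}
Let $3\leq r\leq(\frac12-\e)\log n$, fix $x\geq1$, and let $m=m(x)$. We must show that w.h.p.\ $X_m=0$. By \eqref{mE} and \eqref{lam}, $k\leq m=O(ke^r)$. In particular $m^2=o(N)$. So, at a cost of $o(1)$ in probability, we can treat the edges of $H_{n,m}$ as independent uniform $r$-sets. The same applies to the other $m-k$ edges when we condition on the presence of a given copy $M$.

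Let $Z$ be the sum of $|e\cap f|$ over all unordered pairs of edges. With independent edges, the summands are pairwise independent. Each has mean $r^2/n$ and variance at most $r^2/n$. So $Z$ has mean $z=\binom m2r^2/n$ and standard deviation $O(mr/\sqrt n)=O(n^{1-\e})$. Hence the event $\mathfrak A=\set{Z\geq z-n/4}$ holds w.h.p.

Now condition on $M\subseteq H_{n,m}$. The pairs inside $M$ contribute $0$ to $Z$ for matchings and $k$ for cycles, in place of a mean of $\binom k2r^2/n$. The other pairs have the same mean as before. In both cases the mean of $Z$ drops by at least $(\frac12-o(1))n$. The pairs with no edge in $M$ contribute a sum with standard deviation $O(n^{1-\e})$, as above. For $f\notin M$, the sum $\sum_{e\in M}|e\cap f|$ is $r$ plus the number of vertices of $f$ that lie in two edges of $M$, and this has variance at most $rk/n\leq2$. So the pairs with exactly one edge in $M$ contribute a sum with standard deviation $O(\sqrt m)=o(n)$. The Chebyshev inequality gives $\Pr(\mathfrak A\mid M\subseteq H_{n,m})=o(1)$, and therefore
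\[
\Pr(X_m>0)\leq\Pr(\bar{\mathfrak A})+\lambda(m)\,\Pr(\mathfrak A\mid M\subseteq H_{n,m})=o(1).
\]
This proves (b). \qed

\section{Final remarks}
Theorems \ref{th1} and \ref{th2} leave open the finer behaviour of $\t_F$ in two places. When $D_E\sim\log n$ we know that $\t_F\sim m_I$, but not whether $\t_F=\t_I$. When $D_E\geq(1+\e)\log n$ and $r\leq(\frac12-\e)\log n$, we know that $\t_F\sim m_E$ and that the exponential law fails, but we have not found the limiting distribution. We expect it to be normal, on a scale of $\sqrt n$ edges, and to be governed by the statistic $Z$ of Section \ref{limit}.

\end{document}
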